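\documentclass{llncs}
\usepackage{amsmath,amssymb,url}
\newcommand{\miss}{\operatorname{miss}}
\newcommand{\mass}{\operatorname{mass}}

\begin{document}

\title{Instance-Optimal Multi-Party Set Reconciliation on Every Network}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
In multi-party set reconciliation, parties in a network hold sets of keys $S_1,\ldots,S_n$, and each must obtain $\cup_i S_i$. Known sketching protocols pay for the global difference $|\cup_i S_i-\cap_i S_i|$ or for pairwise differences. Either can be polynomially more than what a planner would pay who knew where every key is held.

We show that this knowledge is almost worthless. For every undirected network, with arbitrary integer link capacities and relay nodes, we give a protocol that loads each link within a constant factor of what the cut bound of the instance allows, up to a polylogarithmic additive term. Its routes depend only on the network. A second protocol also accounts for delay. On an $N$-node network with polynomial capacities it finishes in $O(\mathrm{OPT}\log^2N+\log^5N)$ rounds, where $\mathrm{OPT}$ is the time of the best protocol designed for the given instance, with arbitrary network coding. Both protocols use polynomial computation and need no estimate of any set difference. This answers a question left open by Mitzenmacher and Pagh.
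\end{abstract}

\section{Introduction}

Replicas of a large data set rarely drift apart evenly. A machine that has just restarted may lack a million keys, all available in its own rack, while two data centers joined by a slow link differ in only a handful. Someone who could see all the replicas would repair the first problem locally and save the slow link for the second. The replicas themselves do not know what they lack, or who has it.

Mitzenmacher and Pagh \cite{MP} showed that $n$ parties can reconcile by adding up linear sketches of size $O(|\cup_iS_i-\cap_iS_i|)$ inside the network. They observed that this can be a factor of $n$ worse than pairwise reconciliation, and left open how different protocols should be traded off and combined. Neither approach suffices alone. Take two cliques of $n/2$ parties joined by one link, where every link carries one key per round. Let each party lack $n/4$ keys that all the others hold. A global sketch takes $\Omega(n^2)$ rounds to cross the bridge, and a pairwise reconciliation over any link takes $\Omega(n)$ rounds. A planner needs one round.

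In this paper we compete with the planner on every network and every instance. Write $\miss(W)$ for the number of keys of the union that no node of $W$ holds, and $c(W)$ for the total capacity of the links leaving $W$. These keys must enter $W$ if it contains a party, which gives the {\em cut bound}
\[
\tau^*=\max\{\miss(W)/c(W)\;:\;W\text{ is a proper subset of the nodes containing a party}\}.
\]
Suppose for now that there are $N$ nodes and that capacities are polynomial in $N$. We prove the following.
\begin{itemize}
\item The sets can be reconciled by sending $O((\tau^*+\log^3N)\,c_e)$ words over each link $e$ of capacity $c_e$, in $O(\tau^*+N\log^2N)$ rounds (Theorem~\ref{thm:cut}).
\item The sets can be reconciled in $O(\mathrm{OPT}\log^2N+\log^5N)$ rounds. Here $\mathrm{OPT}$ is the time needed by a protocol that knows everything about the instance except the values of the keys, and that may code arbitrarily (Theorems~\ref{thm:lower} and~\ref{thm:delay}).
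\end{itemize}
The first protocol is oblivious. Its routes, and the share of the traffic that each route gets, are computed from the network alone. The instance only determines when to stop. This contrasts with point-to-point routing, where the best oblivious schemes lose a factor of $\Theta(\log N)$ in congestion \cite{Racke}.

Our approach is to halve, repeatedly, the largest number of keys that any party lacks. In each phase we hash the keys into buckets, and reconcile each bucket separately within the trees of its own forest. A tree need not span the network. It only has to contain a group of parties behind a small cut, since such a group must already hold nearly every key. The main work is to show that suitable forests, for all phases at once, can be packed into any network.

\subsection{Related Work}

For two parties, communication proportional to the set difference is achieved by characteristic polynomials \cite{MTZ}, syndromes \cite{DORS}, and Invertible Bloom Lookup Tables \cite{EGUV,GM}. Recent work makes such sketches rateless \cite{YGA} and brings their size close to optimal \cite{KPW,LXYZ}. The multi-party protocols of \cite{BoralM,MP} are measured against the global difference. We know of no earlier protocol that is competitive with the cut bound on general networks when the holdings are unknown.

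When the holdings are known, the cut bound is attained by packing branchings \cite{Edmonds} if there are no relays, and by network coding \cite{ACLY} in general. Courtade and Wesel \cite{CW} treat the resulting data exchange problem. Random linear codes also handle correlated sources \cite{HCAM,Ho}, and Tyagi and Watanabe \cite{TW} give a universal protocol for a single broadcast channel. These results do not come with efficient decoders. They also have each receiver learn every input, which for sets can cost $n$ times as much as learning the union.

In distributed computing, Haeupler, Wajc and Zuzic \cite{HWZ} give algorithms for several graph problems that are optimal up to polylogarithmic factors on every known topology, and Chandra et al.\ \cite{CCDGL} study the broadcast of many messages. There the comparison is with the worst input for the network, while ours is with the input at hand.

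We borrow several techniques. Adding sketches at relays is from \cite{MP}. Obtaining low congestion from low cost by multiplicative weights follows \cite{PST,Racke}. Lemma~\ref{lem:kruskal} adapts the spanning tree heuristic and moat argument of Goemans and Williamson \cite{GW}. Lemma~\ref{lem:hops} is in the spirit of work on hop-constrained network design and routing \cite{GHZ,Marathe}, though we prove it directly.

\subsection{Background}

The network is a connected undirected graph with $N$ nodes and positive integer capacities $c_e$. At least two nodes are parties. The others are relays, which hold no keys and need none. Party $v$ holds a set $S_v$, and $S=\cup_vS_v$. A key is one word of $w\ge\log_2N$ bits. In each round, link $e$ carries $c_e$ words in each direction. The nodes know the network and, as in \cite{MP}, share fully random hash functions. The function $\miss$ always refers to the initial sets.

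Let $C=\sum_ec_e$ and $\Lambda=\lceil\log_2 2C\rceil$, so that $\Lambda=O(\log N)$ for polynomial capacities. {\em With high probability} means with probability $1-2^{-a\Lambda}$ for any desired constant $a$. All computation will take expected time polynomial in $C$, $w$ and $|S|$.

We use the Chernoff bound $\Pr[X\ge r]\le2^{-r}$, valid when $X$ is a sum of independent indicators and $r\ge6\,\mathbb{E}X$. We also use a scheduling theorem of Haeupler, Hershkowitz and Wajc.

\begin{theorem}[\cite{HHW}]\label{thm:sched}
In a graph with $\nu$ nodes whose edges carry one packet per round, suppose that each of polynomially many packets must be sent from the root of its own tree to all nodes of that tree. If the trees have depth at most $H$ and each edge lies in at most $X$ of them, then a schedule of length $O(X+H+\log^2\nu)$ exists and can be found in randomized polynomial time.
\end{theorem}

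Run backwards, such a schedule delivers to each root the sum of values held at the nodes of its tree.

\section{Review: Sketches for Two Parties}

Fix a prime $p$ with $2^w<p<2^{w+1}$, and view keys as nonzero elements of $\mathbb{F}_p$. Let $y$ be a vector over $\mathbb{F}_p$ indexed by keys. Its {\em sketch} with parameter $b$ consists of the power sums $\sum_xy_xx^j$ for $0\le j<4b$, and a checksum $\sum_xy_xg(x)$, where $g$ hashes keys to $\mathbb{F}_p^b$. The sketch is linear in $y$ and takes $O(b)$ words.

If $y$ has at most $2b$ nonzero entries, Reed--Solomon syndrome decoding recovers it from the power sums. The decoder accepts its candidate only if the checksum agrees. When $g$ is independent of $y$, a wrong candidate is accepted with probability at most $p^{-b}$, however dense $y$ may be.

The sketch of a set is that of its indicator vector. A party who receives the sketch of another set subtracts its own, and so learns the other set whenever the two differ in at most $2b$ keys.

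\section{The Benchmark}

The cut bound ignores distance, so we need a second measure. Let $\tau$ be the least integer $T\ge0$ such that the following holds for each party $v$ separately. For every key in $S-S_v$ one can choose a path from $v$ to a holder of that key, so that each path has at most $T$ links and each link $e$ is on at most $Tc_e$ of these paths. Clearly $\tau^*\le\tau\le2^w$.

The {\em pattern} of an instance lists, for each key of $S$, the parties that hold it, without the value of the key. Both $\tau^*$ and $\tau$ depend only on the pattern. The usual cut argument \cite{ACLY} shows that they limit even a protocol built for that pattern.

\begin{theorem}\label{thm:lower}
Let $w\ge4$ be even, and fix a pattern with at most $2^{w/2}$ keys. If some protocol reconciles each instance with this pattern in $R$ rounds with probability at least $1/2$, then $\tau\le4R$.
\end{theorem}
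\begin{proof}
Let the $j$th key consist of its index, written in $w/2$ bits, followed by $w/2$ random bits. Fix a party $v$, and build a flow network on the pairs $(u,t)$ with $u$ a node and $0\le t\le R$. It has arcs $(u,t)\to(u,t+1)$ of infinite capacity, and arcs $(u,t)\to(u',t+1)$ of capacity $2c_e$ for both directions of each link $e=\{u,u'\}$. Each key that $v$ lacks gets a vertex, with a unit arc from the source and infinite arcs to $(u,0)$ for all holders $u$. The sink is $(v,R)$.

Consider a finite cut with $k$ key vertices on the source side, crossed by link arcs of total capacity $2m$. Once the coins and all other keys are fixed, the output of $v$ is determined by the $m$ words sent on those arcs. It is therefore correct with probability at most $2^{wm-wk/2}$. Hence $k\le2m+2/w$, and so $k\le2m$. The cut thus has capacity at least $|S-S_v|$, and some integral flow saturates every key. Projecting this flow to the network and removing cycles gives paths of at most $R$ links that use each link $e$ at most $4Rc_e$ times. \qed
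\end{proof}

\section{The Tree Setting}

Consider a tree in the network, rooted at a party $r$, and restrict attention to some part of the key space. Suppose that every party in the tree lacks at most $b$ keys of $S$ in this part. The global difference may be as large as $nb$, so adding the parties' sketches will not do. We first make the root's set a common reference. An {\em exchange} consists of three passes, each with a fresh checksum function.
\begin{enumerate}
\item The root sends its sketch down the tree. Each party $v$ decodes $S_r$.
\item Each party $v$ sketches $S_v-S_r$, and these sketches are added on their way up. The root decodes the sum and adds the keys in its support to its set.
\item The root sends its new sketch down. Each party decodes the root's set and adds those keys to its own.
\end{enumerate}
A party whose decoding fails adds nothing. If this happens in the first pass, it contributes zero in the second.

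\begin{lemma}\label{lem:tree}
If every party in the tree lacks at most $b$ keys, an exchange gives each of them the union of their sets. In any case, no party adds a key outside $S$ unless a checksum accepts a wrong candidate.
\end{lemma}
\begin{proof}
Any two of the sets differ in at most $2b$ keys, so the first and third passes succeed. In the second pass, each key outside $S_r$ has as its coefficient its number of holders in the tree, which is less than $p$. The support is therefore exactly the set of keys that the root lacks and some party in the tree holds. There are at most $b$ of these. The last claim holds because every correctly decoded vector is supported on $S$. \qed
\end{proof}

\section{Generalizing to Many Trees}

We now reduce reconciliation to a question about cheap forests. Fix an integer $T\ge\Lambda^3$ and a class $\mathcal I$ of instances, all with $\tau^*\le T$. A set $Q$ of parties is {\em $\mu$-good} if $\miss(Q)\le\mu T$ for every instance in $\mathcal I$. Supersets of good sets are good. A {\em $\mu$-forest} is a collection of node-disjoint trees covering all parties, such that each tree is rooted at a party and its parties form a $\mu$-good set.

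There will be $P=\Lambda+1$ phases. Put $\mu_j=2^{\Lambda-j}$ for $0\le j\le\Lambda$, and $\mu_P=0$. An {\em $(\alpha,H)$-oracle}, where $\alpha\ge1$, is a polynomial-time algorithm that takes positive link lengths $\ell_e$ and returns a $\mu_j$-forest $F_j$ of depth at most $H$ for each $j=1,\ldots,P$, such that
\begin{equation}\label{eq:oracle}
\sum_{j=1}^P\mu_j\,\ell(F_j)\le\alpha\sum_e\ell_ec_e .
\end{equation}
Here $\ell(F)$ is the total length of the links of $F$, and depth is counted in links.

\begin{theorem}\label{thm:general}
Given an $(\alpha,H)$-oracle, there is a protocol that reconciles each instance in $\mathcal I$ with high probability in $O(\alpha T+\Lambda H)$ rounds, sending $O(\alpha Tc_e)$ words over each link $e$. Its routes and message lengths do not depend on the sets.
\end{theorem}
\begin{proof}
{\em Choosing the forests.} Phase $j$ will have $k_j=\Lambda\mu_j$ buckets for $j\le\Lambda$, and $k_P=\Lambda$. We give each bucket of phase $j$ a $\mu_j$-forest, so that over all phases each link $e$ is used by $O(\alpha\Lambda c_e)$ buckets.

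Start with weights $\varphi_e=1$ and repeat the following $\Lambda\mu_1$ times. Call the oracle with $\ell_e=\varphi_e/c_e$, let
\[
\delta_e=\sum_{j\,:\,e\in F_j}\mu_j/\mu_1\le2,
\]
and multiply $\varphi_e$ by $1+\delta_e/(2c_e)$. By (\ref{eq:oracle}), each call multiplies $\sum_e\varphi_e$ by at most $1+\alpha/(2\mu_1)$, so the final sum is at most $2^{(1+\alpha)\Lambda}$. Let $\Delta_e$ be the sum of $\delta_e$ over all calls. Since $1+x\ge2^x$ on $[0,1]$, we have $\varphi_e\ge2^{\Delta_e/(2c_e)}$. Hence $\Delta_e\le4\alpha\Lambda c_e$.

Now let each bucket of phase $j$ independently take the forest $F_j$ of a uniformly random call. The expected number of buckets of phases $1,\ldots,\Lambda$ that use $e$ is exactly $\Delta_e$. By the Chernoff bound, with probability at least $1/2$ this number is at most $24\alpha\Lambda c_e$ for all $e$. We resample until that is so. Phase $P$ adds only $\Lambda$ buckets.

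{\em The protocol.} One hash function splits the keys into $P$ {\em slices}. For each phase, an independent hash function assigns keys to its buckets. A {\em cell} is the intersection of a slice and a bucket. Time is divided into $2P-1$ slots, and slice $s$ goes through phase $j$ in slot $s+j-1$. This means that, for each bucket of phase $j$, every tree in the bucket's forest performs an exchange on the corresponding cell. All sketches have parameter $b=\lceil\beta T/\Lambda^2\rceil\ge\beta\Lambda$, for a large constant $\beta\ge12$.

{\em Correctness.} Fix a party $v$. A key is {\em at risk} in phase 1 if it lies in $S-S_v$. For $j>1$, take the forest of the key's bucket in phase $j-1$, and the tree of that forest that contains $v$. A key of $S$ is at risk in phase $j$ if no party of this tree held it initially.

The expected number of keys at risk in phase $j$ is at most $\mu_{j-1}T$. For $j=1$ this follows from $|S-S_v|\le\tau^*C$. For $j>1$, each of the $k_{j-1}$ relevant trees misses at most $\mu_{j-1}T$ keys, and each such key falls in that tree's bucket with probability $1/k_{j-1}$. Keys are hashed independently, so the number at risk in a given cell of phase $j$ is a sum of independent indicators. Its mean is at most
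\[
\frac{\mu_{j-1}T}{Pk_j}\le\frac{2T}{\Lambda^2}\le\frac b6 .
\]
It exceeds $b$ with probability at most $2^{-b}$. There are $2^{O(\Lambda)}$ pairs of a party and a cell, so with high probability this never happens.

Now use induction on the phases of a slice. If its exchanges in phase $j-1$ succeeded, then every key of the slice that $v$ still lacks is at risk in phase $j$. So Lemma~\ref{lem:tree} applies to its exchanges in phase $j$. The trees of phase $P$ are $0$-good, and after that phase every party holds the whole slice.

{\em Cost.} In any slot, each phase is applied to at most one slice. Thus link $e$ serves $O(\alpha\Lambda c_e)$ exchanges, each sending $O(b)$ field elements per pass. Over all slots this is $O(\alpha Tc_e)$ words.

Replace $e$ by $c_e$ parallel unit paths of length two, and spread the field elements evenly among them. The new graph has $2^{O(\Lambda)}$ nodes, and a pass has congestion $O(\alpha\Lambda b)=O(\alpha T/\Lambda)$. By Theorem~\ref{thm:sched}, run backwards for the second pass, a slot takes $O(\alpha T/\Lambda+H+\Lambda^2)$ rounds. (To keep the number of packets polynomial, sketches with more than $N+\Lambda$ coordinates are sent in batches of that size. All depths are below $N$, so this costs a constant factor.) Summing over slots and using $T\ge\Lambda^3$ gives the bound. \qed
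\end{proof}

\paragraph{Adapting to the instance.}
Since the right $T$ is unknown, we run the protocol in {\em stages} with $T=\Lambda^3,2\Lambda^3,4\Lambda^3,\ldots$, using fresh hash functions. Each stage is padded to its stated time bound. Let $D$ be the diameter of the network. After each stage that lasts at least $D$ rounds, one party sends a checksum of its set down a breadth-first tree, collects whether all parties agree with it, and announces the result. This does not change the order of the stage's cost. The parties halt if all agree.

Once $T\ge2^w$ we have $T\ge\max\{\tau,D\}$, so at most $w+1$ stages matter. Each compares $2^{O(\Lambda)}$ checksums, and each comparison errs with probability at most $2^{-w\beta\Lambda}$. With high probability none errs. Then, by Lemma~\ref{lem:tree}, every set grows within $S$, even in stages where $T$ is too small. In particular, the sets are equal only when all of them are $S$.

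\section{Forests for General Networks}

It remains to build oracles. The first bounds only the length of the forests, and the second also bounds their depth.

\subsection{Set Reconciliation at the Cut Bound}

One might expect each phase to use up a constant fraction of the network, making $\alpha$ about $\Lambda$. We avoid this by taking all the forests from one run of Kruskal's algorithm.

Given lengths $\ell$, start with each party as a {\em cluster}. Repeatedly merge two closest clusters, and record a shortest path between them. If this path has length $2t$, we say that the merge happens at time $t$. Let $\mathcal Q(t)$ be the partition of the parties after all merges up to time $t$. For $Q\in\mathcal Q(t)$, let $W_Q(t)$ be the set of nodes within distance $t$ of $Q$. Distinct clusters are more than $2t$ apart, so these sets are disjoint. We claim that
\begin{equation}\label{eq:moats}
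\int_0^\infty\sum_{Q\in\mathcal Q(t)}c(W_Q(t))\,dt\le\sum_e\ell_ec_e .
\end{equation}
To see this, let $e=\{u,u'\}$, and let $d$ and $d'$ be the distances from $u$ and $u'$ to their nearest parties. From time $t_e=(d+d'+\ell_e)/2\ge\max\{d,d'\}$ on, both ends lie in the same set $W_Q(t)$. So $e$ leaves a set containing $u$ only during $[d,t_e)$, and one containing $u'$ only during $[d',t_e)$. These intervals have total length $\ell_e$.

\begin{lemma}\label{lem:kruskal}
The class of instances with $\tau^*\le T$ has a $(4,N)$-oracle, which does not depend on $T$.
\end{lemma}
\begin{proof}
Let $F_P$ be any spanning tree. For a cluster $Q$, let $\gamma(Q)$ be the least value of $c(W)$ over node sets $W$ whose parties are exactly $Q$. This is a minimum cut computation, and $Q$ is $\mu$-good if $\gamma(Q)\le\mu$.

Fix $\mu=\mu_j$ with $j\le\Lambda$. Call a cluster {\em needy} if it and all the earlier clusters inside it have $\gamma>\mu$. Let $F$ be the union of the paths of those merges that involve at least one needy cluster. We show by induction over the merges that
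\begin{itemize}
\item each needy cluster lies in one component of $F$;
\item each party of any other cluster lies in a component of $F$ that contains a $\mu$-good set.
\end{itemize}
This is clear for single parties. If two needy clusters merge, their union is connected, and it is either needy or has $\gamma\le\mu$. If exactly one is needy, it is connected and becomes attached to a party of the other. If neither is needy, there is nothing to prove. The last cluster has $\gamma=0$, so a spanning forest $F_j$ of $F$, with isolated parties as one-node trees, is a $\mu$-forest.

Let $n_j(t)$ be the number of needy clusters in $\mathcal Q(t)$. It never increases, it ends at zero, and it drops at every merge whose path we used. Hence $\ell(F_j)\le2\int_0^\infty n_j(t)\,dt$. A cluster $Q\in\mathcal Q(t)$ is needy only for values $\mu_j<\gamma(Q)\le c(W_Q(t))$. These are distinct powers of two, so they sum to at most $2c(W_Q(t))$. Therefore
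\[
\sum_j\mu_j\ell(F_j)\le4\int_0^\infty\sum_{Q\in\mathcal Q(t)}c(W_Q(t))\,dt,
\]
and (\ref{eq:moats}) completes the proof. \qed
\end{proof}

\begin{theorem}\label{thm:cut}
Every network has a protocol with the following guarantee. On every instance, with high probability, the parties obtain $S$ and halt within $O(\tau^*+N\Lambda^2+\Lambda^3)$ rounds, and each link $e$ carries $O((\tau^*+\Lambda^3)\,c_e)$ words in total.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:general} and Lemma~\ref{lem:kruskal}, a stage takes $O(T+N\Lambda)$ rounds and sends $O(Tc_e)$ words over $e$. Every stage is followed by a test, and with high probability the first stage with $T\ge\tau^*$ succeeds. The values of $T$ up to that point sum to $O(\tau^*+\Lambda^3)$, and only $O(\Lambda)$ of them are below $N\Lambda$. \qed
\end{proof}

For example, if each party lacks at most $t$ keys, then $\tau^*\le t$. With unit capacities every link then carries $O(t+\log^3N)$ words, where a global sketch may need $\Omega(tn)$. This is the case singled out in \cite{MP}.

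\subsection{Set Reconciliation in Nearly Optimal Time}

Kruskal's trees may be very deep, which accounts for the term $N\Lambda^2$. If $\tau\le T$, we can use a different kind of good set, namely a ball of at most $T$ links around a party with too little capacity to bring in many keys. The difficulty is that the parties in such a ball may be expensive to connect. We show that, in that case, a smaller good ball can be found nearby.

\begin{lemma}\label{lem:hops}
The class of instances with $\tau\le T$ has an $(\alpha,H)$-oracle with $\alpha=O(\Lambda^2)$ and $H=O(\Lambda T)$.
\end{lemma}
\begin{proof}
{\em From subgraphs to forests.} Suppose $F$ is a subgraph such that, for every party $v$, the parties within $h$ links of $v$ in $F$ form a $\mu$-good set. Take a maximal set of parties that are pairwise more than $2h$ links apart in $F$. Grow breadth-first trees in $F$ from all of them simultaneously, to depth $2h$. These trees cover the parties, and each contains everything within $h$ links of its root. So $F$ contains a $\mu$-forest of depth at most $2h$.

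Every key has a holder within $T$ links of every party. Taking $F$ to be the whole network and $h=T$ therefore gives $F_P$.

For the other phases, let $L=\sum_e\ell_ec_e$ and replace $\ell_e$ by $(\ell_e/L+1/C)/2$. Now $\sum_e\ell_ec_e=1$ and $\ell_e\ge1/(2C)$, and each old length is at most $2L$ times the new one. Let $J=\Lambda+2$. For each $\mu\ge1$ we will construct a subgraph $F$ as above with
\[
\ell(F)\le26J/\mu\qquad\text{and}\qquad h=14JT .
\]
This proves the lemma with $\alpha=52J\Lambda$ and $H=28JT$.

{\em Good balls.} View link $e$ as a segment of length $\ell_e$ with mass $c_e$ per unit length, so that the total mass is 1. Let $\rho_i=2^i/(8C)$ for $0\le i\le J$. For a party $v$, let $R_i(v)$ be the set of points that can be reached from $v$ by traveling a distance of at most $\rho_i$ along a walk of at most $T$ links, where the last link may be traversed in part. These regions can be computed by the Bellman--Ford algorithm. Let $B_i(v)$ be the set of parties in $R_i(v)$.

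Consider the paths from $v$ in the definition of $\tau$. If a key is missing from $B_i(v)$, then its path is longer than $\rho_i$, and its initial portion of length $\rho_i$ lies in $R_i(v)$. At most $Tc_e$ paths use link $e$, so
\begin{equation}\label{eq:ball}
\rho_i\cdot\miss(B_i(v))\le T\cdot\mass(R_i(v)).
\end{equation}
Define the {\em level} $\lambda(v)$ as the least $i$ with $\mass(R_i(v))\le\mu\rho_i$. It exists because $\rho_J\ge1$. By (\ref{eq:ball}), the ball $B(v)=B_{\lambda(v)}(v)$ is $\mu$-good. We now put three kinds of walks into $F$.

{\em Walks to representatives.} Let $Z_0$ be the set of all parties. For $i=1,\ldots,J$, scan the members of $Z_{i-1}$ of level at least $i$, in order of nonincreasing level. Put $z$ into $Z_i$ if $R_{i-1}(z)$ is disjoint from $R_{i-1}(z')$ for all $z'$ already in $Z_i$. Otherwise choose a $z'\in Z_i$ whose region it meets as the {\em parent} of $z$. Then $\lambda(z')\ge\lambda(z)$, and a walk of length at most $2\rho_{i-1}$ with at most $2T$ links joins $z$ to $z'$. We add this walk to $F$.

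The regions that define $Z_i$ are disjoint, and each has mass above $\mu\rho_{i-1}$. Hence
\begin{equation}\label{eq:net}
|Z_i|\,\rho_i\le2/\mu\qquad\text{for }i\ge1 .
\end{equation}
Step 1 adds no walks, as the regions $R_0(\cdot)$ are pairwise disjoint. Each step $i\ge2$ adds length at most $2\rho_{i-1}|Z_{i-1}|\le4/\mu$.

For a party $u$, put $a_0(u)=u$. As long as $a_{i-1}(u)$ has level at least $i$, let $a_i(u)$ be that same party if it is in $Z_i$, and its parent otherwise. Levels never decrease along this sequence, so $a_i(u)$ is defined for all $i\le\lambda(u)$. In $F$, the party $u$ is joined to $a_i(u)$ by a walk of length at most $2\rho_i$ with at most $2JT$ links. The sequence ends at a member of some $Z_i$ whose level is exactly $i$. We call such a party a {\em top}.

{\em Walks that connect good balls.} Call a party $z$ {\em minimal} if no party in $B(z)$ has a lower level. For a minimal $z$ of level $i\ge1$, the set
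\[
Y(z)=\{a_i(u):u\in B(z)\}\subseteq Z_i
\]
is well defined. Each of its members is joined to $z$ by a walk in the network of length at most $3\rho_i$ with at most $3JT$ links.

For each $i\ge1$, choose a maximal family of minimal parties of level $i$ whose sets $Y(z)$ are pairwise disjoint. Call them {\em centers}, and add to $F$ the walks from each center $z$ to the members of $Y(z)$. By disjointness and (\ref{eq:net}), this adds length at most $6/\mu$ per level. Every party of $B(z)$ is now within $5JT$ links of the center $z$ in $F$. Parties of level 0 also count as centers. They need no walks, since their balls are singletons.

{\em Walks from tops to centers.} Start at a top of level $i\ge1$. While the current party is not minimal, move to a party of lower level in its ball. There are at most $J$ moves, with total length at most $2\rho_i$ and at most $JT$ links. We arrive at a minimal party $z$ of level at most $i$. If $z$ is not a center, then $Y(z)$ meets $Y(z')$ for some center $z'$ of the same level. We then continue to $z'$, with further length at most $6\rho_i$ and at most $6JT$ links. Add the whole walk to $F$. By (\ref{eq:net}), the tops of level $i$ add length at most $8\rho_i|Z_i|\le16/\mu$.

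In total, $\ell(F)\le(4+6+16)J/\mu$. In $F$, every party reaches a top within $2JT$ links, then a center within $7JT$ more, and then every member of that center's good ball within $5JT$ more. \qed
\end{proof}

\begin{theorem}\label{thm:delay}
Every network has a protocol with the following guarantee. On every instance, with high probability, all parties hold $S$ after $O(\Lambda^2\tau+\Lambda^5)$ rounds, and they halt after $O(\Lambda^2\tau+\Lambda^5+D)$ rounds.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:general} and Lemma~\ref{lem:hops}, a padded stage takes $\Theta(\Lambda^2T)$ rounds. With high probability the first stage with $T\ge\tau$ succeeds. The parties halt at the end of that stage, or of the first later one that lasts at least $D$ rounds. Stage lengths grow geometrically, which gives both bounds. \qed
\end{proof}

Under the hypotheses of Theorem~\ref{thm:lower} we have $\tau\le4\,\mathrm{OPT}$, which gives the bound stated in the introduction.

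\subsection{Extensions}

Running the two protocols in alternate rounds achieves the smaller of their running times, up to a factor of two. This gives a single protocol that is within a polylogarithmic factor of the planner whenever there is anything to reconcile, and within a constant factor once $\tau\ge N\Lambda^2+\Lambda^3$.

If the network is not known in advance, and each of its $m$ links can be described in $O(1)$ words, the nodes can learn it by flooding in $O(m)$ rounds. The time bound of Theorem~\ref{thm:cut} then holds with an additional $O(m)$. This cost is paid once, since the same forests serve all later reconciliations.

\section{Conclusion}

We have shown that parties who know nothing about one another's sets can reconcile them almost as cheaply as a planner who knows where every key is. The quantity that governs the load is the number of keys missing behind each cut, which can be far smaller than the global or the pairwise differences. Pairwise comparison and summed sketches, applied to hash buckets on suitable forests, meet this bound up to a constant factor and a polylogarithmic additive term.

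Several questions remain. We do not know whether the factor $\Lambda^2$ in Theorem~\ref{thm:delay} can be made constant, and we have not tried to optimize the constant in Theorem~\ref{thm:cut}. Our protocols also assume a static network with symmetric links. It would be interesting to know what can be achieved when links are directed or change over time.

\end{document}
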